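\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hM}{\widehat M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Irregular points and zero Lyapunov exponents]{Entropy and dimension of irregular points in the presence of zero Lyapunov exponents}
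\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a $C^{1+\alpha}$ diffeomorphism of a compact manifold preserves volume and has positive metric entropy, then the points at which Birkhoff averages or Lyapunov exponents fail to exist form a set of full Hausdorff dimension, whose topological entropy is at least the metric entropy. The same holds inside the unstable manifolds of every SRB measure. Any number of exponents may vanish and no domination is assumed, so the system may have no horseshoe and may even be minimal. The proof uses a general mechanism which requires no gluing of orbits. It also gives a dichotomy for each continuous observable: on almost every unstable manifold, either the averages converge at every point, or they diverge on a set of full dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a diffeomorphism of a compact Riemannian manifold $M$ without boundary, and let $\cE_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{f^ix}$. The \emph{irregular set} and the \emph{Lyapunov irregular set} are
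\begin{align*}
IR(f)&=\{x\in M:\cE_n(x)\text{ diverges}\},\\
LI(f)&=\Big\{x\in M:\tfrac1n\log|\det (D_xf^n|_E)|\text{ diverges for some subspace }E\subset T_xM\Big\}.
\end{align*}
We call the points of $NT(f)=IR(f)\cup LI(f)$ \emph{non-typical}. By the theorems of Birkhoff and Oseledets, $NT(f)$ is null for every invariant probability. It is nevertheless often large. Pesin and Pitskel \cite{PP} found that the irregular set of the full shift has full entropy. Barreira and Schmeling \cite{BS} proved that non-typical points have full entropy and full Hausdorff dimension for conformal repellers and horseshoes. The entropy statement was extended to systems with specification \cite{CKS,Th} or shadowing \cite{DOT}, and to Lyapunov irregular points of cocycles over hyperbolic systems \cite{Ti}.

Outside uniform hyperbolicity, the standard route is to find horseshoes by Katok's theorem \cite{Ka} and to work inside them; see \cite{BNRR,GPS}, and \cite{WQC} for the dimension of such horseshoes. The following result is representative. Its first part is due to Dong and Tian, and its second part to Hou and Tian. A point is called \emph{not uniformly hyperbolic} if the closure of its forward orbit is not a hyperbolic set.

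\begin{Thm}[{\cite[Theorem 1.1 and Theorem 2]{HT}}]\label{thm-HT}
Let $\mu$ be a hyperbolic ergodic measure of a $C^{1+\alpha}$ diffeomorphism $f$. Then $h_{top}(f,IR(f))\ge h_\mu(f)$. If $\supp\mu$ is not a hyperbolic set, the same bound holds for the recurrent irregular points that are not uniformly hyperbolic.
\end{Thm}

Hou and Tian ask in \cite{HT} how large the set of irregular points that are not uniformly hyperbolic is in other senses, among them Hausdorff dimension. A more basic question is what remains of Theorem \ref{thm-HT} when $\mu$ has zero exponents. The results above are proved by gluing orbit segments, and in this case gluing can be impossible. Herman \cite{He} constructed a minimal volume preserving diffeomorphism with positive entropy. Lin and Tian \cite{LT} recently constructed smooth diffeomorphisms with positive entropy whose ergodic measures, with a single exception, are Dirac masses. Substitutes for horseshoes are known when there is a uniformly expanding direction (see \cite[Section 1.1]{HLT}), but positive entropy does not provide one.

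Our first result says that for a smooth measure, positive entropy is the only hypothesis needed.

\begin{maintheorem}\label{thm-A}
Let $f$ be a $C^{1+\alpha}$ diffeomorphism of $M$ preserving a probability $m$ that has a bounded density with respect to volume. If $h_m(f)>0$, then
\[
\dim_H NT(f)=\dim M\qquad\text{and}\qquad h_{top}(f,NT(f))\ge h_m(f).
\]
\end{maintheorem}

Theorem \ref{thm-A} comes from a local statement for dissipative systems, which needs some notation. An ergodic measure $\mu$ is an \emph{SRB measure} if it has a positive Lyapunov exponent and its conditional measures on unstable manifolds are absolutely continuous. We do not require it to be hyperbolic. A \emph{leaf} is a global unstable manifold $W=W^u(x)$, and ``almost every leaf'' means $W^u(x)$ for $\mu$-almost every $x$. A family of leaves is \emph{non-null} if its union is not contained in a $\mu$-null set. For $y\in W$ put
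\[
J_n(y)=|\det (D_yf^n|_{T_yW})|.
\]
Let $LI^u\subset LI(f)$ be the set of points of leaves at which $\frac1n\log J_n$ diverges. Let $Trans_\mu$ be the set of points of $\supp\mu$ whose forward orbit is dense in $\supp\mu$.

\begin{maintheorem}\label{thm-B}
Let $\mu$ be an ergodic SRB measure of a $C^{1+\alpha}$ diffeomorphism $f$, with $u$ positive exponents counted with multiplicity. Put $Z=(IR(f)\cup LI^u)\cap Trans_\mu$. For almost every leaf $W$ and every non-empty open set $O\subset W$,
\[
\dim_H(Z\cap O)=u\qquad\text{and}\qquad h_{top}(f,Z\cap O)\ge h_\mu(f).
\]
\end{maintheorem}

The points of $Trans_\mu$ are recurrent. They are not uniformly hyperbolic whenever $\supp\mu$ is not a hyperbolic set, which is automatic if $\mu$ has a zero exponent.

Next we consider one observable at a time. For $\varphi\in C^0(M)$ let $I_\varphi(f)$ be the set where the Birkhoff averages of $\varphi$ diverge. One exceptional point per leaf is enough to make this set as large as possible.

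\begin{maintheorem}\label{thm-C}
Let $f$ and $\mu$ be as in Theorem \ref{thm-B} and let $\varphi\in C^0(M)$. Exactly one of the following holds.
\begin{description}
\item[(a)] On almost every leaf, the Birkhoff averages of $\varphi$ converge to $\int\varphi\,d\mu$ at \emph{every} point.
\item[(b)] For almost every leaf $W$ and every non-empty open set $O\subset W$, we have $\dim_H(I_\varphi(f)\cap Trans_\mu\cap O)=u$.
\end{description}
If $\mu$ has a bounded density, then \textup{(b)} implies $\dim_H(I_\varphi(f)\cap Trans_\mu)=\dim M$. The same statements hold with $\frac1n\log J_n$, $h_\mu(f)$ and $LI^u$ in place of the averages of $\varphi$, $\int\varphi\,d\mu$ and $I_\varphi(f)$.
\end{maintheorem}

In many cases the Lyapunov irregular set can be left out.

\begin{maincorollary}\label{cor-A}
Let $f$ and $\mu$ be as in Theorem \ref{thm-B}.
\begin{description}
\item[(1)] Suppose that $\log J_1$ agrees $\mu$-almost everywhere with a continuous function on $M$, or that $\frac1n\log J_n$ converges at every point of almost every leaf. Then Theorem \ref{thm-B} holds for $Z=IR(f)\cap Trans_\mu$. If almost every ergodic component of $m$ with positive entropy satisfies one of these conditions, Theorem \ref{thm-A} holds for $IR(f)$.
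\item[(2)] Suppose that a non-null family of leaves each contain a point that is not generic for $\mu$. This is the case if $\mu$ is hyperbolic. Then $IR(f)\cap Trans_\mu$ has dimension $u$ in every non-empty open subset of almost every leaf. It has dimension $\dim M$ if $\mu$ has a bounded density.
\end{description}
\end{maincorollary}

Item (2) answers the question of \cite{HT} about Hausdorff dimension for hyperbolic SRB measures. Here are some systems to which Theorem \ref{thm-HT} does not apply.

(i) Herman's minimal diffeomorphism \cite{He} is $f(\theta,y)=(\theta+\omega,A(\theta)y)$ on $\mathbb T\times SL(2,\mathbb R)/\Gamma$, where $\Gamma$ is a cocompact lattice and the cocycle $A$ has an exponent $\chi>0$. Every invariant measure has exponents $2\chi,0,0,-2\chi$, so volume has maximal entropy $2\chi$. Leaves lie in fibers, and for a right invariant metric $J_n$ is constant on almost every leaf. By Corollary \ref{cor-A}(1), $IR(f)$ has dimension $4$ and full topological entropy, although $f$ has no proper subsystem.

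(ii) Corollary \ref{cor-A}(1) applies whenever the unstable Oseledets bundle extends continuously to $\supp\mu$, for instance when it belongs to a dominated splitting. The expansion need not be uniform and the center may have any dimension.

(iii) Theorem \ref{thm-A} applies to the time-one map of the geodesic flow of any closed smooth Riemannian manifold with positive Liouville entropy, with no assumption on curvature.

Some hypothesis on the measure is necessary, as a variant of the construction in \cite{LT} shows.

\begin{Prop}\label{prop-example}
There is a $C^\infty$ diffeomorphism $f$ of $S^2\times S^1$ with $h_{top}(f)>0$ and $NT(f)=\emptyset$.
\end{Prop}

\begin{Rem}
The set $IR(f)$ cannot be omitted from Theorem \ref{thm-A}, because $LI(f)=\emptyset$ for a linear Anosov map. We do not know whether $LI(f)$ can always be omitted. That would imply that uniquely ergodic volume preserving diffeomorphisms have zero entropy, which is the conservative case of a question of Herman \cite[p.~141]{Ka}.
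\end{Rem}

The proof has three parts. First, every $u$-dimensional disk contains a point whose tangent plane has the wrong statistics. Second, by absolute continuity almost every nearby point of a leaf recovers from this deviation. We measure a deviation by the \emph{last} time $T$ at which it is visible, and show that deviations of size $T$ have conditional probability at least $e^{-KT}$ for infinitely many $T$. This takes the place of the return to typical behavior that gluing usually provides. Third, the ergodic theorem for $f^{-1}$ shows that almost every orbit is offered such a deviation at infinitely many times $n$ for which $T/n$ is comparable to a prescribed small number. Accepting a sparse sequence of these offers destroys convergence and costs little entropy or dimension.

Several ingredients are adapted from earlier work. Following an expanding disk while steering it relative to a fixed set goes back to Ma\~n\'e \cite{Ma79}. The control of the size of disks is in the spirit of hyperbolic times \cite{ABV} and of Burguet's geometric times \cite{Bu}. The counting in Proposition \ref{prop-volume} is an elementary relative of Yomdin's \cite{Yo}. Producing divergence by sparse deviations of small relative length is familiar from \cite{BS}.

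\textbf{Organization of this paper.} Section \ref{sec-prelim} collects the facts we use about entropy, the Grassmann bundle and SRB measures. Section \ref{sec-disks} studies iterates of disks. Section \ref{sec-mechanism} states and proves the general mechanism, Theorem \ref{thm-D}. Section \ref{sec-proofs} deduces the results stated above.

\section{Preliminaries}\label{sec-prelim}

Until Section \ref{sec-proofs}, $f$ is $C^{1+\alpha}$ and $\mu$ is an ergodic SRB measure with $u$ positive exponents. We write $\lambda$ for the smallest of them and $\Lambda$ for their sum. The Oseledets splitting is $E^u\oplus E^{cs}$, where $E^{cs}$ carries the non-positive exponents. By \cite{LS} we have $h_\mu(f)=\Lambda>0$, so Ruelle's inequality for $f^{-1}$ gives $u<\dim M$. Fix $L\ge1$ with $\|Df^{\pm1}\|\le e^L$.

\subsection{Entropy and dimension}
Let $B_n(x,r)=\{y:d(f^ix,f^iy)<r\text{ for }0\le i<n\}$. For $Z\subset M$, take the infimum of $\sum_ie^{-sn_i}$ over countable covers of $Z$ by balls $B_{n_i}(x_i,r)$ with $n_i\ge N$. Let $N\to\infty$ and then $r\to0$. Bowen's entropy $h_{top}(f,Z)$ is the value of $s$ at which the limit drops from $\infty$ to $0$ \cite{Bo}. The next lemma follows by summing over a cover.

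\begin{Lem}\label{lem-mass}
Let $\nu$ be a finite Borel measure and let $\nu(Y)>0$.
\begin{description}
\item[(1)] If $\nu(B(x,\rho))\le C\rho^s$ for all $x$ and all small $\rho$, then $\dim_HY\ge s$.
\item[(2)] If there are $r,n_0$ with $\nu(B_n(x,r))\le e^{-sn}$ for all $x$ and $n\ge n_0$, then $h_{top}(f,Y)\ge s$.
\end{description}
\end{Lem}

\subsection{The Grassmann bundle}
Let $\hM$ be the bundle of $u$-planes tangent to $M$, with a Riemannian metric for which the projection to $M$ is $1$-Lipschitz. The derivative induces a homeomorphism $\hat f$ of $\hM$. For points $\hat x,\hat x'$ lying over $x,x'$,
\begin{equation}\label{eq-holder}
d(\hat f\hat x,\hat f\hat x')\le C\big(d(\hat x,\hat x')+d(x,x')^\alpha\big).
\end{equation}
We write $S_n\phi$ for Birkhoff sums and $\hat\cE_n$ for empirical measures of $\hat f$. The image $\hat\mu$ of $\mu$ under $x\mapsto(x,E^u(x))$ is ergodic. The continuous function $\psi(x,E)=\log|\det(D_xf|_E)|$ has $\int\psi\,d\hat\mu=\Lambda$. Let $\Phi_0$ be the compact family of $1$-Lipschitz functions $\hM\to[-\frac12,\frac12]$. The weak$^*$ topology on probabilities is given by the metric
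\[
\dist(\nu,\nu')=\sup_{\phi\in\Phi_0}\Big|\int\phi\,d\nu-\int\phi\,d\nu'\Big|.
\]

A \emph{submanifold} always means an injectively immersed $u$-dimensional $C^{1+\alpha}$ manifold $W\subset M$ without boundary. We write $d_W$, $B_W$ and $\vol_W$ for the intrinsic distance, closed balls and volume of $W$, and also of its iterates. The \emph{lift} of $y\in W$ is $\hat y=(y,T_yW)$, so that $\log J_n(y)=S_n\psi(\hat y)$. Put $d_*(y,y')=d_W(y,y')+d(\hat y,\hat y')$.

\begin{Lem}\label{lem-lift}
Suppose that $\hat\cE_n(\hat y)$ diverges and has $\hat\mu$ as an accumulation point. Then $\cE_n(y)$ or $\frac1nS_n\psi(\hat y)$ diverges.
\end{Lem}
\begin{proof}
If both converge, their limits are $\mu$ and $\Lambda$. Then every accumulation point $\nu$ of $\hat\cE_n(\hat y)$ is invariant, projects to $\mu$, and has $\int\psi\,d\nu=\Lambda$.

Let $x$ be Oseledets regular and let $E\subset T_xM$ be a $u$-plane. If $E\cap E^{cs}(x)\ne0$, then $\limsup\frac1nS_n\psi(x,E)\le\Lambda-\lambda$. Otherwise the limit is $\Lambda$, and the distance from $Df^nE$ to $E^u(f^nx)$ tends to $0$. By the ergodic theorem, $\nu$-almost every point is of the second kind, and is therefore generic for $\hat\mu$. Thus $\nu=\hat\mu$, and $\hat\cE_n(\hat y)$ converges, a contradiction.
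\end{proof}

\subsection{SRB measures}
We use the following standard facts. The first is part of the unstable manifold theorem \cite{BP}; we decrease $\alpha$ if necessary. The second is from \cite{LS}. The third follows from the formula for the densities in \cite[Corollary 6.1.4]{LY}. The results of \cite{LY} hold in class $C^{1+\alpha}$ by \cite{Br}.

\begin{description}
\item[(P1)] For almost every $x$, the leaf $W^u(x)$ is a submanifold tangent to $E^u(x)$ at $x$. There is $\sigma>0$ such that, for every compact subset $K$ of almost every leaf, the $d_*$-diameter of $f^{-j}K$ is $O(e^{-\sigma j})$. We fix such a $\sigma<\lambda/2$.
\item[(P2)] There is a measurable partition $\xi$, refined by $f^{-1}\xi$, such that almost every atom $\xi(x)$ is a relatively compact subset of $W^u(x)$ containing a neighborhood of $x$. We put $\xi_n=f^{-n}\xi$ and write $\mu_x$ for the conditional measure of $\mu$ on $\xi(x)$.
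\item[(P3)] Almost every leaf $W$ carries a measure $\mu_W$, with a positive continuous density relative to $\vol_W$, whose normalized restrictions to the atoms of $\xi_n$, $n\in\mathbb Z$, are the conditional measures of $\mu$.
\end{description}

By (P1), (P2) and recurrence, for almost every $x$ and every compact $K\subset W^u(x)$,
\begin{equation}\label{eq-exhaust}
f^{-n}K\text{ lies in the interior of }\xi(f^{-n}x)\text{ for infinitely many }n.
\end{equation}
Together with (P3), this shows that a set of full $\mu$-measure has full volume in almost every leaf. In particular, almost every leaf lies in $\supp\mu$, and on it the lift of $\vol_W$-almost every point is generic for $\hat\mu$.

\section{Deviating points on expanding disks}\label{sec-disks}

The results of this section concern arbitrary submanifolds, and they do not use absolute continuity.

\subsection{Flat balls}
\begin{Def}
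Given $\theta>0$, a submanifold $W$ is \emph{flat at $(y,r)$} if $B_W(y,r)$ is compact and
\[
d(\hat z,\hat z')\le\theta\,\big(d_W(z,z')/r\big)^\alpha\qquad\text{for all }z,z'\in B_W(y,r).
\]
\end{Def}

Flatness at $(y,r)$ implies flatness at $(z,r')$ whenever $d_W(y,z)+r'\le r$. For every compact $D\subset W$ there is $r>0$ such that $W$ is flat at $(y,r)$ for all $y\in D$.

We always take $\theta$ and $r$ small, depending on $M$. Then, in exponential coordinates at $y$, a flat ball contains a graph of small slope over the ball of radius $r/2$ in $T_yW$. This graph contains $B_W(y,r/4)$. Consequently:

\begin{description}
\item[(F)] The set $B_W(y,r/4)$ is connected, has volume at most $1$, and is $2$-bi-Lipschitz to a subset of $\mathbb R^u$. On it $d_W\le2d$, and it contains a point $y'$ with $d(y,y')\ge r/8$.
\end{description}

The next lemma says that flat balls grow at rate $\sigma$, up to a loss recorded by a continuous function of small mean.

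\begin{Lem}\label{lem-step}
For every $\eps>0$ there is a continuous $\beta:\hM\to[0,\infty)$ with $\int\beta\,d\hat\mu<\eps$ such that, for every large $N$, there are $\theta,\bar r>0$ with the following property. Let $W$ be flat at $(y,r)$ with $r\le\bar r$, let $z\in B_W(y,r)$, and put
\[
r'=\min\big\{\bar r,\ r\exp(\sigma N-S_N\beta(\hat z))\big\}.
\]
Then $f^NW$ is flat at $(f^Ny,r')$, and $B_W(f^Ny,r')\subset f^NB_W(y,r)$.
\end{Lem}
\begin{proof}
For $(x,E)\in\hM$ define
\begin{align*}
a_n(x,E)&=-\log\|(D_xf^n|_E)^{-1}\|,\\
b_n(x,E)&=\log\|D_xf^n:T_xM/E\to T_{f^nx}M/D_xf^nE\|.
\end{align*}
These functions are continuous and bounded in modulus by $Ln$. The sequence $a_n$ is superadditive and $b_n$ is subadditive. At $\hat\mu$-almost every point, $a_n/n\to\lambda$ and $\limsup b_n/n\le0$. Hence
\[
\gamma_q=\tfrac1q\big(a_q-\tfrac1\alpha(b_q-a_q)^+\big)\longrightarrow\lambda
\]
almost everywhere and boundedly. Since $2\sigma<\lambda$, we can fix $q$ such that $\beta=(2\sigma-\gamma_q)^+$ has integral less than $\eps$.

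Cut $[0,N)$ into blocks of length $q$ in the $q$ possible ways and average. This gives $a_N\ge\frac1qS_Na_q-3Lq$ and $b_N\le\frac1qS_Nb_q+3Lq$. Therefore
\begin{equation}\label{eq-gain}
a_N-\tfrac1\alpha(b_N-a_N)^+\ge S_N\gamma_q-C_0\ge2\sigma N-S_N\beta-C_0,
\end{equation}
with $C_0$ independent of $N$.

Fix $N$ and write $g=f^N$, $\hat g=\hat f^N$, $a=a_N(\hat y)$, $b=b_N(\hat y)$. The derivative of $\hat g$ along the fiber at a plane $E$ is the map
\[
A\mapsto (Dg|_{TM/E})\,A\,(Dg|_E)^{-1}\quad\text{on }\operatorname{Hom}(E,TM/E).
\]
At $\hat y$ its norm is at most a fixed multiple of $e^{b-a}$. Moreover, $\hat g$ is $\alpha$-H\"older in the base variable. So there are $C_1$, independent of $N$, and $C_N$ such that, if $\theta$ is small enough in terms of $N$, then on the $\theta$-ball about any $\hat y\in\hM$
\begin{equation}\label{eq-angle}
d(\hat g\hat v,\hat g\hat v')\le C_1e^{b-a}d(\hat v,\hat v')+C_N\,d(v,v')^\alpha .
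\end{equation}
We also take $\theta$ so small that, on such a ball, $a_N\ge a-\log2$ and $S_N\beta$ varies by at most $1$. Then we take $\bar r$ with $C_N\bar r^\alpha\le\theta$.

The lift of $B_W(y,r)$ lies in the $\theta$-ball about $\hat y$. So $g$ multiplies the length of paths in $B_W(y,r)$ by at least $c=e^a/2$. A path in $gW$ that starts at $gy$ and has length less than $cr$ therefore pulls back into $B_W(y,r)$.

Suppose that $r'\le cr/4$. Then $B_W(gy,3r')\subset gB_W(y,r)$, and $B_W(gy,r')$ is compact. If $gv,gv'\in B_W(gy,r')$, nearly shortest paths between them stay in $B_W(gy,3r')$, so $d_W(v,v')\le d_W(gv,gv')/c$. By \eqref{eq-angle} and flatness,
\[
d(\hat g\hat v,\hat g\hat v')\le(C_1e^{b-a}+1)\,\theta\Big(\frac{d_W(gv,gv')}{cr}\Big)^\alpha .
\]
Thus the conclusion holds as soon as $r'\le cr\min\{\frac14,(C_1e^{b-a}+1)^{-1/\alpha}\}$. For this it is enough that
\[
r'\le r\exp\big(a-\tfrac1\alpha(b-a)^+-C_2\big),
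\]
where $C_2$ is independent of $N$. By \eqref{eq-gain}, the radius in the statement satisfies this inequality when $\sigma N\ge C_0+C_2+1$.
\end{proof}

\subsection{Existence of a deviating point}

\begin{Prop}\label{prop-point}
Every non-empty open subset $O$ of a submanifold $W$ contains a point whose lift is not generic for $\hat\mu$.
\end{Prop}
\begin{proof}
Apply Lemma \ref{lem-step} with $\eps=\sigma/2$. Fix $N,\theta,\bar r$ and put $g=f^N$.

We first choose a thin set that meets all flat balls of radius $\bar r$. Cover $M$ by balls $B(p_i,\rho)$, $1\le i\le q$, where $\rho=\bar r/50$. For $t\in[\rho,2\rho]$ and $0<w<\bar r/2$ let
\[
\Sigma_{t,w}=\bigcup_i\{x:|d(x,p_i)-t|\le w\}.
\]
By Fubini's theorem, $\int_\rho^{2\rho}\mu(\Sigma_{t,w})\,dt\le2qw$. So we can fix a small $w$, and then $t$, such that the closed set $\Sigma=\Sigma_{t,w}$ satisfies
\begin{equation}\label{eq-thin}
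\mu(\Sigma)<\frac{\sigma/2}{\sigma N+\log(\bar r/w)}.
\end{equation}
Suppose that a submanifold is flat at $(y,\bar r)$, and choose $i$ with $y\in B(p_i,\rho)$. Since $\bar r/8>3\rho$, property (F) gives $y'\in B_W(y,\bar r/4)$ with $d(y',p_i)=t$. The submanifold is flat at $(y',w)$, and
\begin{equation}\label{eq-jump}
B_W(y',w)\subset\Sigma\cap B_W(y,\bar r).
\end{equation}

Now we construct flat balls $B_j=B_W(y_j,r_j)\subset g^jW$ with $r_j\le\bar r$ and $B_{j+1}\subset gB_j$. Start with any flat ball $B_0\subset O$ of radius at most $\bar r$. Given $B_j$, apply Lemma \ref{lem-step} with the point $z\in B_j$ that minimizes $S_N\beta(\hat z)$. This gives a flat ball $B_W(gy_j,r')\subset gB_j$. If $r'<\bar r$, let $B_{j+1}$ be this ball. If $r'=\bar r$, let $B_{j+1}$ be the ball of radius $w$ given by \eqref{eq-jump}, and call $j$ a \emph{jump}.

The compact sets $g^{-j}B_j$ are nested, so they have a common point $y\in O$. Suppose that $\hat y$ is generic for $\hat\mu$, and let $H_k$ be the number of jumps $j<k$. At a jump, $\log r_{j+1}-\log r_j\ge-\log(\bar r/w)$. At any other time, $\log r_{j+1}-\log r_j\ge\sigma N-S_N\beta(\hat g^j\hat y)$. Summing,
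\[
\log(\bar r/r_0)\ge(k-H_k)\sigma N-S_{kN}\beta(\hat y)-H_k\log(\bar r/w).
\]
For large $k$ we have $S_{kN}\beta(\hat y)\le\sigma kN/2$. Hence $\liminf H_k/(kN)$ is at least the right side of \eqref{eq-thin}. On the other hand, $g^{j+1}y\in\Sigma$ for every jump $j$. Since $\Sigma$ is closed and $y$ is generic for $\mu$, we get $\limsup H_k/(kN)\le\mu(\Sigma)$. This contradicts \eqref{eq-thin}.
\end{proof}

\subsection{Volume of Bowen balls}
The points we construct later are far from $\mu$-typical, so the Brin--Katok formula does not apply to them. The following estimate only uses the statistics of the tangent plane.

\begin{Prop}\label{prop-volume}
For every $\zeta>0$ there are $\delta,r>0$ with the following property. If $D$ is a compact subset of a submanifold $W$, then for all large $n$ and all $x\in M$,
\[
\vol_W\{y\in D\cap B_n(x,r):\dist(\hat\cE_n(\hat y),\hat\mu)\le\delta\}\le e^{-n(\Lambda-\zeta)}.
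\]
\end{Prop}
\begin{proof}
Take $0<\eps<\sigma/8$, to be chosen small in terms of $\zeta$. Apply Lemma \ref{lem-step} with a large $N\ge1/\eps$, and put
\[
g=f^N,\qquad\rho=e^{-LN}\bar r/4,\qquad r=\rho/4.
\]
Choose $\delta$ so that $\dist(\nu,\hat\mu)\le\delta$ implies $\int\beta\,d\nu<\eps$ and $\int\psi\,d\nu>\Lambda-\eps$. Let $X$ be the set in the statement and let $k=\lfloor n/N\rfloor$. Choose $r_0\le\bar r$ such that $W$ is flat at $(y,r_0)$ for all $y\in D$.

For $y\in X$ define
\[
r_{j+1}=\min\big\{\bar r,\ r_j\exp(\sigma N-S_N\beta(\hat g^j\hat y))\big\},\qquad I(y)=\{1\le j<k:r_j=\bar r\}.
\]
By Lemma \ref{lem-step}, $g^jW$ is flat at $(g^jy,\bar r)$ for all $j\in I(y)$. Let $p=k-1-\#I(y)$. The non-negative quantity $\log(\bar r/r_j)$ increases by at most $S_N\beta(\hat g^j\hat y)$ at step $j$, and by exactly $S_N\beta(\hat g^j\hat y)-\sigma N$ if $r_{j+1}<\bar r$. Hence, for large $n$,
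\begin{equation}\label{eq-few}
\sigma Np\le\log(\bar r/r_0)+S_n\beta(\hat y)\le2\eps n.
\end{equation}
In particular, $I(y)$ is not empty.

Fix a value $I=\{j_1<\dots<j_s\}$ of $I(y)$, and let $X_I=\{y\in X:I(y)=I\}$. Put $j_0=0$, $j_{s+1}=k$ and $l_i=j_{i+1}-j_i$. Then $\sum_{i=0}^s(l_i-1)=p$, so the gaps $l_i\ge2$ have sum at most $2p$. Call $P\subset X_I$ \emph{small at $j$} if $g^jP$ has intrinsic diameter at most $\rho$. Let $N_i$ be the least number of sets small at $j_i$ that cover $X_I$. By compactness of $D$, we have $N_1\le Ce^{uLNl_0}$, where $C$ does not depend on $n$, $x$ or $I$.

Let $1\le i<s$, let $P$ be small at $j_i$, and let $y\in P$. We distinguish two cases.

Case (1): $l_i=1$. Then $g^{j_{i+1}}P\subset B_W(g^{j_{i+1}}y,\bar r/4)$. This set has ambient diameter at most $2r$, because $P\subset B_n(x,r)$. By (F), its intrinsic diameter is at most $4r=\rho$. So $N_{i+1}\le N_i$.

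Case (2): $l_i\ge2$. By (F), $g^{j_i}P$ splits into at most $C_ue^{uLNl_i}$ sets of intrinsic diameter at most $\rho e^{-LNl_i}$, where $C_u$ depends only on $u$. Their preimages are small at $j_{i+1}$. Since $N$ is large, $N_{i+1}\le e^{2uLNl_i}N_i$.

Finally, if $P$ is small at $j_s$, then $g^{j_s}P$ has volume at most $1$ by (F), and $n-j_sN\le N(l_s+1)$. Multiplying these bounds and using \eqref{eq-few},
\[
\vol_W(f^nX_I)\le C'e^{4uLNp}\le C'e^{8uL\eps n/\sigma}.
\]
On $X$ we have $J_n\ge e^{n(\Lambda-\eps)}$, and there are at most $2^k\le e^{\eps n}$ sets $I$. Therefore
\[
\vol_W(X)\le C'\exp\big(-n(\Lambda-2\eps-8uL\eps/\sigma)\big).
\]
This proves the proposition when $\eps$ is small.
\end{proof}

\section{A general mechanism}\label{sec-mechanism}

Let $\Phi$ be a compact subset of $C^0(\hM)$ consisting of functions bounded in modulus by $\frac12$. Let $\omega$ be a non-decreasing modulus of continuity common to all of them. For a point $y$ of a leaf put
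\[
\Delta_n(y)=\sup_{\phi\in\Phi}\Big|S_n\phi(\hat y)-n\int\phi\,d\hat\mu\Big|.
\]
Then $\Delta_n\le n$, $\Delta_n/n\to0$ almost everywhere, and
\begin{equation}\label{eq-sub}
|\Delta_{n+t}(y)-\Delta_t(f^ny)|\le\Delta_n(y).
\end{equation}
Given $C>0$, we say that two points $y,y'$ of a leaf are \emph{$n$-close} if
\[
d_*(f^jy,f^jy')\le Ce^{-\sigma(n-j)}\qquad\text{for }0\le j\le n.
\]
For such points and $t\le n$,
\begin{equation}\label{eq-close}
|\Delta_t(y)-\Delta_t(y')|\le\Omega(t),\qquad\text{where }\ \Omega(t)=\sum_{i=1}^t\omega(Ce^{-\sigma i})=o(t).
\end{equation}

\begin{maintheorem}\label{thm-D}
Suppose that a non-null family of leaves each contain a point $y$ with $\limsup\Delta_n(y)/n>0$. Then for almost every leaf $W$, every non-empty open set $O\subset W$ and every $\eps>0$, there are a compact disk $D\subset O$, a Borel set $Y\subset D$, a finite non-zero measure $\nu$ carried by $Y$, and constants $C,C',n_*$ such that:
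\begin{description}
\item[(1)] for $y\in Y$, $\hat\mu$ is an accumulation point of $\hat\cE_n(\hat y)$, and $\limsup\Delta_n(y)/n>0$;
\item[(2)] for $y\in Y$ and $n\ge n_*$, $\Delta_n(y)\le\eps n$;
\item[(3)] for every $n$ and all Borel sets $B,B'\subset D$ such that $B'$ contains every point of $D$ that is $n$-close to a point of $B$,
\[
\nu(B)\le C'e^{\eps n}\vol_W(B').
\]
\end{description}
In particular, $\dim_HY\ge u-\eps/\sigma$.
\end{maintheorem}

\subsection{Some lemmas}
For $\eta>0$ let
\[
\tau(z)=\max\{t\ge0:\Delta_t(z)\ge\eta t\}
\]
be the last time at which a deviation is visible. It is finite almost everywhere. In this section $T$ always ranges over the powers of $2$, and we put
\[
A_T=\{z:T\le\tau(z)<2T\}.
\]
Let $\cG_\ell$ be the set of $x$ such that $f^{-j}\xi(x)$ has $d_*$-diameter at most $\ell e^{-\sigma j}$ for all $j\ge0$. By (P1) and (P2), $\bigcup_\ell\cG_\ell$ has full measure. For $K>0$ put
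\[
E_T=\{x\in\cG_\ell:\mu_x(A_T)\ge e^{-KT}\}.
\]
This set is a union of atoms of $\xi$.

\begin{Lem}\label{lem-events}
There is $K\ge1$, depending only on $f$, $\alpha$ and $u$, with the following property. Under the hypothesis of Theorem \ref{thm-D}, for every small $\eta$ there is $\ell$ such that a set of points of positive measure belong to infinitely many $E_T$.
\end{Lem}
\begin{proof}
Let $X_\eta$ be the set of $x$ such that the interior of $\xi(x)$ contains a point $y$ with $\limsup\Delta_n(y)/n>\eta$. This upper limit is constant along orbits. By \eqref{eq-exhaust} and the hypothesis, $X_\eta$ is not null for small $\eta$. Fix such an $\eta$, and choose $\ell$ so that $X_\eta\cap\cG_\ell$ is not null. We show that almost every $x$ in this set belongs to infinitely many $E_T$. Let $y$ be as in the definition of $X_\eta$.

Iterating \eqref{eq-holder}, we find $L_1$ depending only on $f$ and $\alpha$ such that, for $z$ near $y$ in the leaf,
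\[
d(\hat f^j\hat z,\hat f^j\hat y)\le C_ye^{L_1j}d_W(z,y)^\alpha\qquad(j\ge0).
\]
Put $K_0=(L_1+1)/\alpha$. If $d_W(z,y)\le e^{-K_0t}$, then
\[
|\Delta_t(z)-\Delta_t(y)|\le t\,\omega(C_ye^{-t})=o(t).
\]
So for infinitely many $t$ we have $\Delta_t\ge\eta t$ on the whole ball $B_W(y,e^{-K_0t})$, and this ball lies in $\xi(x)$. By (P3), with $K_1=uK_0+1$,
\begin{equation}\label{eq-tail}
\mu_x\{\tau\ge t\}\ge e^{-K_1t}\qquad\text{for infinitely many }t.
\end{equation}

Since $\tau$ is finite $\mu_x$-almost everywhere, the sets $A_T$ with $T>t/2$ cover $\{\tau\ge t\}$ up to a null set. Put $K=4K_1$. If $\mu_x(A_T)<e^{-KT}$ for all large $T$, then $\mu_x\{\tau\ge t\}\le2e^{-2K_1t}$ for all large $t$. This contradicts \eqref{eq-tail}.
\end{proof}

Lemma \ref{lem-events} gives no information about which sizes $T$ are available at a given point. The next lemma shows that the right sizes are met at the right times anyway. Given $\kappa>0$, call $n$ an \emph{opportunity} for $y$ if
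\begin{equation}\label{eq-opp}
f^ny\in E_T\quad\text{for some }T\text{ with}\quad\kappa n/2\le T\le2\kappa n.
\end{equation}

\begin{Lem}\label{lem-timing}
For $\eta,\ell$ as in Lemma \ref{lem-events} and every $\kappa>0$, almost every point has infinitely many opportunities.
\end{Lem}
\begin{proof}
Let
\[
F_k=\bigcup_{T\ge k}\ \bigcup_{T/(2\kappa)\le n\le T/\kappa}f^{-n}E_T.
\]
If $z\in E_T$ and $T\ge k$, then $f^{-n}z\in F_k$ for all $n\in[T/(2\kappa),T/\kappa]$. So if $z$ belongs to infinitely many $E_T$, its backward orbit visits $F_k$ with upper frequency at least $\frac12$. Such points $z$ have positive measure. The ergodic theorem for $f^{-1}$ gives $\mu(F_k)\ge\frac12$.

The sets $F_k$ decrease, so $F=\bigcap_kF_k$ has measure at least $\frac12$. By ergodicity, almost every $y$ has an iterate $f^jy\in F$ with $j\ge0$. Then there are arbitrarily large $n$ with $f^{n+j}y\in E_T$ and $\kappa n\le T\le2\kappa n$. When $n\ge j$, the time $n+j$ is an opportunity for $y$.
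\end{proof}

\subsection{Proof of Theorem \ref{thm-D}}
It is enough to treat a sequence of values of $\eps<1$ tending to $0$. Fix one of them. Choose $\eta\le\eps/2$ and $\ell$ by Lemma \ref{lem-events}, and put
\[
\kappa=\min\Big\{\frac\eps{16},\frac\eps{2K+1}\Big\},\qquad C=\frac\ell{1-e^{-\sigma}}.
\]
Take a leaf $W$ on which (P3) holds and on which almost every point has a generic lift and infinitely many opportunities. Almost every leaf has these properties. Take a compact disk $D\subset O$, and a smaller disk $D'$ in its interior.

We construct random points $y_0,y_1,\dots$ of $W$, together with deterministic integers $p_1<q_1<p_2<q_2<\cdots$. At each step some outcomes are discarded. The law of $y_k$ on the remaining outcomes will have density at most a constant $R_k$ with respect to $\mu_W$.

\textbf{Step 0.} Choose $y_0$ according to the normalized restriction of $\mu_W$ to $D'$. Put $q_0=0$.

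\textbf{Step $k$.} The law of $y_{k-1}$ is absolutely continuous, so its lift is almost surely generic. Hence we can choose $p_k>2q_{k-1}$ with $R_{k-1}\le e^{\kappa p_k}$ such that, outside an event of probability at most $2^{-k-2}$,
\begin{equation}\label{eq-good}
\Delta_t(y_{k-1})\le t/k\quad\text{and}\quad\dist(\hat\cE_t(\hat y_{k-1}),\hat\mu)\le1/k\qquad\text{for all }t\ge p_k.
\end{equation}
When $k=1$ we also require $Ce^{-\sigma p_1}$ to be smaller than the intrinsic distance from $D'$ to the complement of $D$.

Let $n_k$ be the first opportunity for $y_{k-1}$ that is at least $p_k$. Choose $q_k>p_k$ so that $n_k>q_k$ has probability at most $2^{-k-2}$. Discard the outcomes for which \eqref{eq-good} fails or $n_k>q_k$.

Let $Q=\xi_{n_k}(y_{k-1})$, and let $T_k$ be the least $T$ satisfying \eqref{eq-opp} for $y_{k-1}$ and $n_k$. The partitions $\xi_n$ increase and each $E_T$ is a union of atoms of $\xi$. So all points of $Q$ have the same $n_k$ and $T_k$, and the atoms $Q$ that can occur are pairwise disjoint. By (P3) and the definition of $E_T$,
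\[
\mu_W(Q\cap f^{-n_k}A_{T_k})\ge e^{-KT_k}\mu_W(Q)\ge e^{-2K\kappa n_k}\mu_W(Q).
\]
Choose $y_k$ according to the normalized restriction of $\mu_W$ to $Q\cap f^{-n_k}A_{T_k}$. The probability of using $Q$ is at most $R_{k-1}\mu_W(Q)$. Hence, for every $n$,
\begin{equation}\label{eq-density}
\text{on the event }\{n_k\le n\},\text{ the law of }y_k\text{ is at most }R_{k-1}e^{2K\kappa n}\mu_W.
\end{equation}
In particular we may take $R_k=R_{k-1}e^{2K\kappa q_k}$. This completes step $k$.

With probability at least $\frac12$ the outcome is never discarded, and from now on we work on this event. Since $f^{n_k}Q$ is an atom of $\xi$ contained in $\cG_\ell$,
\[
d_*(f^jy_k,f^jy_{k-1})\le\ell e^{-\sigma(n_k-j)}\qquad(0\le j\le n_k).
\]
The times $n_k$ increase strictly. So the points $y_k$ stay in $D$ and converge to a point $y_\infty$, and
\begin{equation}\label{eq-shadow}
y_k\text{ and }y_\infty\text{ are both }n_k\text{-close to }y_{k-1}.
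\end{equation}
Let $\nu$ be the law of $y_\infty$. We verify the three items.

\textbf{Proof of item (1).} By \eqref{eq-good} and \eqref{eq-shadow}, $\hat\cE_{n_k}(\hat y_\infty)\to\hat\mu$. Put $z_k=f^{n_k}y_k\in A_{T_k}$. By \eqref{eq-close}, \eqref{eq-good} and \eqref{eq-shadow}, we have $\Delta_{n_k}(y_k)\le n_k/k+\Omega(n_k)$. Also, $y_\infty$ is $n_{k+1}$-close to $y_k$. So \eqref{eq-sub} and \eqref{eq-close} give
\begin{equation}\label{eq-main}
|\Delta_t(y_\infty)-\Delta_{t-n_k}(z_k)|\le t/k+2\Omega(t)\qquad(n_k\le t\le n_{k+1}).
\end{equation}
Take $s=\tau(z_k)$ and $t=n_k+s$. Then $\kappa n_k/2\le s\le4\kappa n_k$, so $t\le2n_k\le2q_k<n_{k+1}$. Moreover $\Delta_s(z_k)\ge\eta s\ge\eta\kappa t/4$. By \eqref{eq-main},
\[
\limsup_{t\to\infty}\Delta_t(y_\infty)/t\ge\eta\kappa/4>0.
\]

\textbf{Proof of item (2).} If $s<2T_k$, then $\Delta_s(z_k)\le s\le4\kappa n_k$. If $s\ge2T_k$, then $s>\tau(z_k)$, so $\Delta_s(z_k)<\eta s$. By \eqref{eq-main}, for $n_k\le t\le n_{k+1}$,
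\[
\Delta_t(y_\infty)\le(4\kappa+\eta+1/k)\,t+2\Omega(t).
\]
Here $4\kappa+\eta\le\frac34\eps$. Since $n_k\le q_k$, the index $k$ tends to infinity with $t$, uniformly in the outcome. This gives a deterministic $n_*$ for item (2). Let $Y$ be the Borel set of points of $D$ that satisfy (1) and (2). Then $Y$ carries $\nu$.

\textbf{Proof of item (3).} If $n<p_1$, put $y^{(n)}=y_0$. If $p_k\le n<p_{k+1}$, put $y^{(n)}=y_k$ when $n_k\le n$, and $y^{(n)}=y_{k-1}$ otherwise. By \eqref{eq-shadow}, $y^{(n)}$ is $n$-close to $y_\infty$ in all cases. For $p_k\le n<p_{k+1}$, \eqref{eq-density} shows that the law of $y^{(n)}$ has density at most
\[
R_{k-1}(1+e^{2K\kappa n})\le2e^{(2K+1)\kappa n}\le2e^{\eps n}
\]
with respect to $\mu_W$. For $n<p_1$ the density is at most $R_0$. If $y_\infty\in B$, then $y^{(n)}\in B'$. Item (3) follows, because $\mu_W$ has bounded density on $D$.

It remains to estimate the dimension. Given a small $\rho$, let $n=\lceil\sigma^{-1}\log(1/\rho)\rceil$. A point that is $n$-close to a point of $B(x,\rho)$ lies in $B(x,(1+C)\rho)$. Since $D$ is a compact embedded $C^1$ disk, item (3) gives $\nu(B(x,\rho))\le C''\rho^{u-\eps/\sigma}$. By Lemma \ref{lem-mass}, $\dim_HY\ge u-\eps/\sigma$. \qed

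\section{Smooth measures and SRB measures: proofs of Theorems \ref{thm-A}, \ref{thm-B} and \ref{thm-C}}\label{sec-proofs}

\subsection{From leaves to the manifold}
The unstable lamination need not be Lipschitz, so we cannot quote the usual slicing theorem. The following lemma replaces it.

\begin{Lem}\label{lem-slice}
Let $m$ be an invariant probability with bounded density and let $Z\subset M$. Suppose that, for a set of ergodic components $\mu$ of $m$ of positive measure, $\mu$ is an SRB measure and $Z$ has full dimension in every non-empty open subset of almost every leaf of $\mu$. Then $\dim_HZ=\dim M$.
\end{Lem}
\begin{proof}
We may assume that these components all have the same number $u$ of positive exponents. Fix $0<s<u$ and one such component $\mu$. For $\mu$-almost every $x$, choose a compact disk $D_x$ in the interior of $\xi(x)$. There is $c(x)>0$ such that:
\begin{itemize}
\item $\sum_ir_i^s\ge c(x)$ for every cover of $Z\cap D_x$ by balls of radii $r_i$;
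\item $\mu_x(B(y,r))\ge c(x)r^u$ for all $y\in D_x$ and $r\le1$.
\end{itemize}
The first holds because $\dim_H(Z\cap D_x)>s$, and the second by (P3).

Cover $Z$ by countably many balls $B(x_i,r_i)$ with $r_i\le1$. If $B(x_i,r_i)$ meets $D_x$, then $\mu_x(B(x_i,2r_i))\ge c(x)r_i^u$. Therefore
\[
\sum_ir_i^{s-u}\mu_x(B(x_i,2r_i))\ge c(x)^2.
\]
The left side is measurable in $x$, and $c(x)$ is bounded away from $0$ on a set of positive outer measure. Integrating, we obtain
\[
\sum_ir_i^{s-u}\mu(B(x_i,2r_i))\ge c(\mu)>0,
\]
with $c(\mu)$ independent of the cover. Integrating in the same way over the ergodic components gives $\sum_ir_i^{s-u}m(B(x_i,2r_i))\ge c>0$. Since $m$ has bounded density, $\sum_ir_i^{s-u+\dim M}$ is bounded below independently of the cover. Hence $\dim_HZ\ge s-u+\dim M$. Now let $s\to u$.
\end{proof}

\subsection{Proofs of the main theorems}
We note once that the set $Y$ of Theorem \ref{thm-D} lies in $Trans_\mu$ for almost every leaf. Indeed, its points belong to $\supp\mu$, and $\mu$ is an accumulation point of their empirical measures.

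\medskip
\noindent\textbf{Proof of Theorem \ref{thm-B}.}
Take $\Phi=\Phi_0$, so that $\Delta_n(y)/n=\dist(\hat\cE_n(\hat y),\hat\mu)$. By Proposition \ref{prop-point}, the hypothesis of Theorem \ref{thm-D} holds. Let $W$ be a leaf to which that theorem applies, and let $O\subset W$ be open and non-empty. For each $\eps$, item (1) and Lemma \ref{lem-lift} give $Y\subset Z\cap O$. Letting $\eps\to0$, we get $\dim_H(Z\cap O)=u$.

For the entropy, fix $\zeta>0$ and take $\delta,r$ from Proposition \ref{prop-volume}. Apply Theorem \ref{thm-D} with $\eps<\min\{\zeta,\delta/2\}$, and choose $p$ with $Ce^{-\sigma p}\le r/2$. Let $y'\in D$ be $(n+p)$-close to a point of $Y\cap B_n(x,r/2)$. Then $y'\in B_n(x,r)$. By item (2) and \eqref{eq-close}, $\Delta_n(y')\le\eps n+\Omega(n)\le\delta n$ for large $n$. Item (3) and Proposition \ref{prop-volume} now give, for all $x$ and all large $n$,
\[
\nu(B_n(x,r/2))\le C'e^{\eps(n+p)}e^{-n(\Lambda-\zeta)}\le e^{-n(\Lambda-3\zeta)}.
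\]
By Lemma \ref{lem-mass}, $h_{top}(f,Z\cap O)\ge\Lambda-3\zeta$. Since $\zeta$ is arbitrary and $\Lambda=h_\mu(f)$, the proof is complete. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm-A}.}
The measure $m$ satisfies Pesin's entropy formula \cite{Ma81}. By Ruelle's inequality, so does almost every ergodic component. An ergodic measure of positive entropy that satisfies this formula is an SRB measure \cite{LY,Br}. Since $h_m(f)$ is the average of the entropies of the components, a set of components of positive measure consists of SRB measures with entropy at least $h_m(f)$. Theorem \ref{thm-B}, applied to one of them, gives the entropy bound. Applied to all of them and combined with Lemma \ref{lem-slice}, it gives the dimension. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm-C}.}
The two alternatives exclude each other. Regard $\varphi$ as a function on $\hM$, multiply it by a positive constant so that $|\varphi|\le\frac12$, and take $\Phi=\{\varphi\}$. If (a) fails, the hypothesis of Theorem \ref{thm-D} holds. By item (1), the averages of $\varphi$ at a point of $Y$ accumulate at $\int\varphi\,d\mu$ and do not converge to it. So $Y\subset I_\varphi(f)\cap Trans_\mu\cap O$, and (b) follows by letting $\eps\to0$. The statement about $\dim M$ follows from Lemma \ref{lem-slice}. For $\frac1n\log J_n$, use $\psi$ in place of $\varphi$. \qed

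\medskip
\noindent\textbf{Proof of Corollary \ref{cor-A}.}
(1) Suppose that $\log J_1=\varphi$ almost everywhere, with $\varphi$ continuous. On almost every leaf, the identity $\log J_n(y)=\sum_{i<n}\varphi(f^iy)$ holds almost everywhere, hence everywhere by continuity. So under either assumption $LI^u\cap W\subset IR(f)$ for almost every leaf $W$. The statements now follow from Theorem \ref{thm-B} and the proof of Theorem \ref{thm-A}.

(2) Genericity can be tested on a countable dense subset of $C^0(M)$. So alternative (a) of Theorem \ref{thm-C} fails for some $\varphi$, and (b) gives the conclusion. If $\mu$ is hyperbolic, Katok's closing lemma \cite{Ka} provides a hyperbolic periodic point whose stable manifold meets the leaves through a set of positive measure. The intersection points are not generic for $\mu$, since $\mu$ has no atoms. \qed

\subsection{Proof of Proposition \ref{prop-example}}
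We use a one-way drift in a neutral direction, as in \cite{LT}. Let $h$ be an orientation preserving diffeomorphism of $S^2$ with a horseshoe. Inside the horseshoe choose a uniquely ergodic compact invariant set $X$ of positive entropy \cite{HK}. Let $h'$ be an orientation preserving north--south diffeomorphism whose two fixed points are hyperbolic, each with real eigenvalues of distinct moduli. Choose a smooth family of diffeomorphisms $h_z$, $z\in\mathbb R/2\pi\mathbb Z$, equal to $h$ near $0$ and to $h'$ near $\pi$. Let $v\ge0$ be a smooth function on $S^2\times S^1$ with zero set $(X\times\{0\})\cup(S^2\times\{\pi\})$. For small $t>0$ the map
\[
f(x,z)=(h_z(x),\,z+tv(x,z))
\]
is a diffeomorphism. It has positive entropy because it preserves $X\times\{0\}$.

Along every orbit the coordinate $z$ moves monotonically and cannot cross $\pi$. So it converges, and $v\to0$. Since $\omega$-limit sets are internally chain transitive, each of them lies in $X\times\{0\}$ or is one of the two fixed points at level $\pi$. These three sets are uniquely ergodic, so $IR(f)=\emptyset$.

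On each of the three sets $dv=0$, and $Df$ has a dominated splitting into three line bundles. In the bundle of $k$-planes over such a set, every internally chain transitive set lies in one of the invariant sections spanned by $k$ of these line bundles. Each such section is uniquely ergodic. Hence the empirical measures of every $k$-plane converge, and so do the averages of its logarithmic Jacobian. Thus $LI(f)=\emptyset$. \qed

\end{document}
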